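\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\def\endproof{\hfill$\square$\medskip}
\def\pf{\noindent{\bf Proof:} }
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}

\begin{document}
\title{Serre Vanishing and Absolute Purity\\ of Crystalline Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf ABSTRACT.} Let $p$ be a prime and let $S$ be a proper scheme over a noetherian $\mathbb F_p$-algebra. Let $T\subseteq S$ be the locus where the Newton polygon of an $F^n$-isocrystal has a given break point. We prove that Serre's vanishing theorem holds on each quasi-projective scheme which is the image of $T$ under a proper morphism. For crystals over an affine $S$ this is the purity theorem of Li--Vasiu. In general it shows that $T$ is pure in every separated scheme of finite type in which it is embedded, whether or not the isocrystal extends to that scheme, and that purity descends along proper morphisms. We also prove a vanishing theorem, with a sharp bound on the degree, for all locally closed unions of Newton polygon strata. An example shows that $T$ need not be proper over an affine scheme.

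\bigskip\noindent
{\bf KEY WORDS:} $F$-isocrystal, Newton polygon, purity, ample line bundle, vanishing theorem.

\bigskip\noindent
{\bf MSC 2020:} 14F17, 14F30, 14G17, 14G35, and 14L05

\section{Introduction}\label{S1}

Let $p$ be a prime. All schemes are $\mathbb F_p$-schemes. As in \cite{NVW}, Definition 1.1, a subscheme $Z$ of a scheme $Y$ is {\it pure} in $Y$ if the immersion $Z\to Y$ is affine. This depends on the embedding: the punctured plane is pure in the blow up of the plane at the origin, but not in the plane. We will study a stronger property which depends only on $Z$.

Let $Z$ be a noetherian scheme with an ample line bundle $L$. Let $\delta(Z)$ be the smallest integer $c\ge 0$ such that for each coherent sheaf $\FF$ on $Z$ we have
$$H^i(Z,\FF\otimes L^m)=0\quad\text{for all } i>c \text{ and all } m\gg 0.$$
It does not depend on $L$ (see Lemma \ref{L3}). By Serre's vanishing theorem, $\delta(Z)=0$ if $Z$ is projective over a noetherian ring. If $Z$ is quasi-affine, we can take $L=\OO_Z$, so $\delta(Z)=0$ if and only if $Z$ is affine.

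For a perfect ring $R$, let $W(R)$ be its ring of Witt vectors and let $B(R)=W(R)[1/p]$. On a scheme $S$ we have Zariski sheaves $\mathbb W$ and $\mathbb B$ whose values on an affine open $\Spec R$ are $W(R^{\perf})$ and $B(R^{\perf})$, where $R^{\perf}$ is the perfection of $R$. Let $n\ge 1$, let $q=p^n$, and let $\sigma$ be the $n$-th power of the Frobenius automorphism of $\mathbb B$. By an {\it $F^n$-isocrystal} of rank $r$ over $S$ we mean a $\mathbb B$-module $\EE$, locally a direct summand of a finite free one and with fibers of dimension $r$, together with a $\sigma$-linear bijection $\phi:\EE\to\EE$. These are the isocrystals over $S^{\perf}$, cf. \cite{Ke2}; no lattice and no connection is required. Each $F^n$-crystal over $S$ defines one with the same Newton polygons, by evaluating at the rings $W(R^{\perf})$ and inverting $p$.

Let $\nu_x$ be the Newton polygon of $\EE$ at $x\in S$; we count its two end points among its break points. For integers $a$ and $b$ with $0\le a\le r$, let $T=T_{(a,b)}(\EE)$ be the set of $x\in S$ for which $(a,b)$ is a break point of $\nu_x$. For a polygon $\nu$, let $S_\nu$ be the set of $x\in S$ with $\nu_x=\nu$. These sets are locally closed (see Subsection \ref{S22}) and we give them their reduced structures.

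For $F$-crystals, de Jong and Oort proved that the Newton polygon jumps in codimension $1$ (\cite{dJO}, Theorem 4.1), and Vasiu proved that $S_\nu$ is pure in $S$ (\cite{V}, Main Theorem B). Yang obtained the codimension statement for a single break point (\cite{Y}, Theorem 1.1), and Kedlaya extended it to convergent $F$-isocrystals on smooth varieties (\cite{Ke1}, Theorem 3.12). Variants for reductive groups are due to Viehmann \cite{Vi} and Hamacher \cite{H}. The result closest to ours is the theorem of Li and Vasiu (\cite{LV}, Theorem 1): for an $F^n$-crystal over a locally noetherian $S$, the scheme $T$ is pure in $S$. All these statements are local on $S$. Our main result is the following global one.

\begin{thm}\label{T1}
Let $S$ be proper over a noetherian $\mathbb F_p$-algebra $A$. Let $Z$ be a quasi-projective $A$-scheme for which there exists a proper surjective $A$-morphism $T\to Z$ (for instance, $Z=T$ if $S$ is projective). Then $\delta(Z)=0$, i.e., for each ample line bundle $L$ and each coherent sheaf $\FF$ on $Z$ we have
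$$H^i(Z,\FF\otimes L^m)=0\quad\text{for all } i>0 \text{ and all } m\gg 0.$$
\end{thm}

The theorem of Li and Vasiu is the case in which $S=\Spec A$, $Z=T$, $L=\OO_T$, and $\EE$ comes from a crystal. The general case implies that the purity of $T$ is absolute: it holds in ambient schemes which need not carry any extension of $\EE$.

\begin{cor}\label{C1}
{\bf (a)} Let $S$ be proper over a noetherian $\mathbb F_p$-algebra $A$. Let $T\to Z\to Y$ be morphisms of separated $A$-schemes of finite type, the first one proper and surjective and the second one quasi-affine. Then $Z\to Y$ is affine. In particular, $T$ is pure in each separated $A$-scheme of finite type in which it is embedded, and if $T$ is quasi-affine, then it is affine.

\smallskip
{\bf (b)} Let $g:S\to Y$ be a proper surjective morphism of locally noetherian schemes. If $Z$ is a subscheme of $Y$ such that $g^{-1}(Z)=T$ as sets, then $Z$ is pure in $Y$.
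\end{cor}

It also restricts the ways in which complete subschemes of $T$ degenerate.

\begin{cor}\label{C2}
Let $g:S\to Y$ be a proper flat morphism with geometrically connected fibers, where $Y$ is integral and locally noetherian. If $T$ contains the generic fiber of $g$, then $T=g^{-1}(Z)$ for an open subscheme $Z$ which is pure in $Y$.
\end{cor}

Theorem \ref{T1} applies to each $S_\nu$ as well. For unions of strata we have the following extension of it.

\begin{thm}\label{T2}
Let $S$ be proper over a noetherian $\mathbb F_p$-algebra $A$ and let $c\ge 0$. Let $U$ be a reduced locally closed subscheme of $S$ of one of the following two types:

\smallskip
{\bf (i)} $U$ is a union of strata $S_\nu$, and each chain $\nu_0<\nu_1<\cdots$ of Newton polygons which occur in $U$ has at most $c+1$ members;

\smallskip
{\bf (ii)} all slopes of $\EE$ are non-negative, and $U$ is the locus where the $p$-rank (the multiplicity of the slope $0$) lies in an interval $[\rho,\rho+c]$ of natural numbers.

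\smallskip\noindent
Then $\delta(Z)\le c$ for each quasi-projective $A$-scheme $Z$ for which there exists a proper surjective $A$-morphism $U\to Z$.
\end{thm}

The bound $c$ is attained for each $c$ (Remark \ref{R1}). The simplest explanation of Theorem \ref{T1} would be that $T$ is proper over an affine scheme. This is false, already for a $p$-divisible group of height $2$ over a smooth projective surface (Proposition \ref{P4}). No local improvement is possible either, as each affine open subscheme of a reduced noetherian affine scheme is of the form $T$ (Remark \ref{R2}).

Section \ref{S2} contains the reductions, including the passage from a scheme to its perfection. Theorem \ref{T1} is proved in Section \ref{S3}, and the other statements in Section \ref{S4}. Along the way we reprove that $T$ is pure in $S$, for isocrystals over arbitrary schemes (Proposition \ref{P2}).

The reduction to the first break point is the one of \cite{Y} and \cite{LV}, and the idea of identifying a stratum with an affine scheme of morphisms is due to Vasiu \cite{V}. The new ingredient is global: from the Witt vector expansion of the projector onto the smallest slope we obtain sections of one fixed ample line bundle which have poles of unbounded order along the whole boundary of $T$. Global results for particular strata of Shimura varieties, such as the affineness of Ekedahl--Oort strata and of central leaves in minimal compactifications, were obtained earlier by means of Hasse invariants (see \cite{GK} and \cite{CS}). Such invariants are not available for $T$ in general, even locally (cf. \cite{NVW}, Section 7).

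\section{Reduction steps}\label{S2}

If $R$ is perfect, each element of $B(R)$ has a unique expansion $\sum_{l\gg-\infty}[y_l]p^l$ with $y_l\in R$. We call the $y_l$'s its {\it digits}. The map $\sigma$ raises the digits to the $q$-th power, and multiplication by $[t]$ multiplies them by $t$. The letter $F$ denotes Frobenius maps, and $Q$ denotes a power of $p$. For a line bundle $L$ on a noetherian scheme $X$ we have $H^i(X^{\perf},L)=\varinjlim_Q H^i(X,L^Q)$.

\subsection{Charts}\label{S21}

A {\it chart} is an affine open $\Spec R$ of $S$ together with an identification of $\EE$ over it with the image of an idempotent matrix $\epsilon\in M_h(B(R^{\perf}))$. In a chart we extend $\phi$ to $\mathbb B^h$ by zero on $\Ker(\epsilon)$, we write $\phi^k=\Phi_k\sigma^k$ with $\Phi_k\in M_h(B(R^{\perf}))$, and we fix $d\ge 0$ such that $p^d\Phi_1$ has entries in $W(R^{\perf})$. The next lemma is standard; the argument is the one of \cite{Z}, Lemma 9.

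\begin{lemma}\label{L1}
Let $x:\Spec\kappa\to\Spec R$ be a geometric point of a chart at which all slopes are non-negative. Let $e_x$ be the projector of $B(\kappa)^h$ onto the slope $0$ part of $\EE_x$, along the sum of $\Ker(\epsilon)$ and of the positive slope part. Then $e_x$ and all $\Phi_k(x)$ belong to $p^{-dh}M_h(W(\kappa))$.
\end{lemma}

\pf Let $\Lambda=W(\kappa)^h$ and $\Lambda_j=\sum_{0\le i<j}\phi^i(\Lambda)$. By the Dieudonn\'e--Manin classification, $\Lambda'=\bigcup_j\Lambda_j$ is a lattice. As $\Lambda_{j+1}=\Lambda+\phi(\Lambda_j)$, the images of the $\Lambda_j$'s in $\Lambda'/p\Lambda'$ increase strictly until they fill this space. Thus $\Lambda\subseteq\Lambda'=\Lambda_h\subseteq p^{-dh}\Lambda$. The lattice $\Lambda'$ is stable under $\phi$, and hence, by its Fitting decomposition, under $e_x$.\endproof

\begin{lemma}\label{L2}
For $\lambda\in\mathbb Q$, the set of points of $S$ at which all slopes are at least $\lambda$ is locally the zero set of finitely many functions.
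\end{lemma}

\pf The slopes belong to $\frac{1}{r!}\mathbb Z$. After replacing $\phi$ by a suitable $p^u\phi^v$ (and $n$ by $nv$), they are integers and $\lambda=1$. We work in a chart and put $k=(d+1)h+1$. If all slopes at $x$ are at least $1$, Lemma \ref{L1} applied to $p^{-1}\phi$ gives $\Phi_k(x)\in pM_h(W(\kappa))$. Conversely, this relation forces the slopes to be positive. It is equivalent to the vanishing of finitely many digits.\endproof

In a chart the slopes are bounded below by $-d$. Applying this also to the dual of $\EE$, we see that only finitely many Newton polygons occur if $S$ is quasi-compact (cf. \cite{Ke2}, Lemma 6.2).

\subsection{Crystalline strata}\label{S22}

We call an isocrystal {\it normalized} if at each point its slopes are non-negative integers and the slope $0$ occurs at most once. Then $T_{(1,0)}$ is the locus where the slope $0$ occurs. By Lemma \ref{L2} it is open, and its inclusion is quasi-compact. A {\it crystalline stratum} of $S$ is a reduced subscheme of the form $T_{(1,0)}(\EE')$, where $\EE'$ is a normalized $F^{n'}$-isocrystal over a closed subscheme of $S$, for some $n'$.

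Closed subsets and inverse images of crystalline strata are crystalline strata. So is the intersection of two of them: we restrict the two isocrystals to the intersection of the two closed subschemes, pass to iterates with the same $n'$, and take the tensor product.

The scheme $T_{(a,b)}(\EE)$ is a crystalline stratum. To see this, let $\EE'=\bigwedge^a\EE$, endowed with $(p^{-b}\bigwedge^a\phi)^{r!}$. Its slopes $\beta_1\le\beta_2\le\cdots$ at a point $x$ are integers (we put $\beta_2=\infty$ if it has rank $1$), and $x\in T$ if and only if $\beta_1=0<\beta_2$. By Lemma \ref{L2} applied to $\EE'$ and $\bigwedge^2\EE'$, the conditions $\beta_1\ge 0$ and $\beta_1+\beta_2\ge 1$ define a closed subset $S'$. The restriction $\EE'|_{S'}$ is normalized and $T=T_{(1,0)}(\EE'|_{S'})$.

By Lemma \ref{L2} applied to the exterior powers of $\EE$, the set $S_{\ge\nu}=\{x:\nu_x\ge\nu\}$ is closed. By convexity, $S_\nu$ is the intersection of $S_{\ge\nu}$ with the $T_{(a,b)}$'s indexed by the break points of $\nu$. Thus $S_\nu$ is a crystalline stratum too.

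\subsection{On $\delta$}\label{S23}

In this subsection $Z$ is a noetherian scheme with an ample line bundle $L$.

\begin{lemma}\label{L3}
Let $c\ge 0$. We assume that $H^i(Z,L^m)=0$ for $i>c$ and $m\gg 0$.

\smallskip
{\bf (a)} If $\mathcal M$ is a quasi-coherent $\OO_Z[y_1,\ldots,y_s]$-module of finite type, then $H^i(Z,\mathcal M\otimes L^m)=0$ for $i>c$ and $m\gg 0$.

\smallskip
{\bf (b)} If $L'$ is ample and $\FF$ is coherent, then $H^i(Z,\FF\otimes L'^m)=0$ for $i>c$ and $m\gg 0$.
\end{lemma}

\pf The module $\mathcal M$ is a quotient of a finite sum of modules of the form $L^{-k}[y_1,\ldots,y_s]$, and the kernel is again of finite type. Cohomology commutes with direct sums and vanishes in large degrees, so (a) follows by descending induction on $i$.

For (b), choose $k\ge 1$ such that $P=L'^k\otimes L^{-1}$ is generated by finitely many global sections. Then $\bigoplus_{j\ge 0}P^j$ is a quotient of a polynomial algebra over $\OO_Z$. We apply (a) to $\mathcal M=\bigoplus_{j\ge 0}\FF\otimes L'^u\otimes P^j$ for $0\le u<k$, and note that $\FF\otimes L'^{u+km}$ is a direct summand of $\mathcal M\otimes L^m$.\endproof

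Thus $\delta(Z)$ does not depend on $L$ and can be computed with $\FF=\OO_Z$. If $Z'\to Z$ is finite, then clearly $\delta(Z')\le\delta(Z)$. The next proof is modeled on the one of Chevalley's theorem on affineness.

\begin{lemma}\label{L4}
If $g:Z'\to Z$ is proper and surjective and $Z'$ has an ample line bundle $L'$, then $\delta(Z)\le\delta(Z')$.
\end{lemma}

\pf We can assume that $L$ is globally generated. Suppose $i=\delta(Z)>\delta(Z')$. Let $\mathscr V$ be the class of coherent sheaves $\FF$ on $Z$ with $H^i(Z,\FF\otimes L^m)=0$ for $m\gg 0$. It is stable under extensions, under twists by powers of $L$, and, as $i=\delta(Z)$, under quotients. We get a contradiction by showing that each $\FF$ belongs to $\mathscr V$. By d\'evissage and noetherian induction, we can assume that $\FF$ is an $\OO_X$-module for an integral closed subscheme $X$, and that $\mathscr V$ contains all coherent sheaves supported on proper closed subsets of $X$.

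Let $X'=g^{-1}(X)$. For $l\gg 0$, Lemma \ref{L3} (a) applied to $\bigoplus_{m\ge 0}g^*L^m|_{X'}$ gives $H^i(X',L'^l\otimes g^*L^m)=0$ for all $m\ge 0$. Also for $l\gg 0$, the higher direct images of $L'^l|_{X'}$ vanish and $\mathcal G=g_*(L'^l|_{X'})$ has support $X$. Hence $\mathcal G\in\mathscr V$. As $L$ is ample, there exists a map $(\mathcal G\otimes L^{-k})^{\oplus s}\to\FF$ which is surjective at the generic point of $X$. Its image and its cokernel belong to $\mathscr V$, so $\FF\in\mathscr V$.\endproof

In particular, $\delta(Z)$ is the maximum of $\delta$ on the reduced irreducible components of $Z$.

\subsection{Passing to the perfection}\label{S24}

The following criterion is proved by the method of test elements (cf. \cite{HH}), in the spirit of Fujita's vanishing theorem (cf. \cite{Fu} and \cite{Kee}). We use the relative Frobenius because $A$ is an arbitrary noetherian ring.

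\begin{prop}\label{P1}
Let $Z$ be quasi-projective over a noetherian $\mathbb F_p$-algebra $A$ and let $c\ge 0$. We assume that each integral closed subscheme $X$ of $Z$ has an ample line bundle $L$ such that $H^i(X^{\perf},L^m)=0$ for $i>c$ and $m\gg 0$. Then $\delta(Z)\le c$.
\end{prop}

We need two elementary facts.

\begin{fact}\label{F1}
Let $F$ and $t$ be endomorphisms of an abelian group such that $Ft=t^pF$ and $t$ annihilates $\Ker(F)$. Then $t^2$ annihilates $\Ker(F^k)$ for all $k\ge 1$.
\end{fact}

\pf If $F^kz=0$, then by induction $t^2Fz=0$. Thus $F(tz)=t^pFz=0$, and so $t^2z=0$.\endproof

\begin{fact}\label{F2}
If $N$ is a module over a noetherian $\mathbb F_p$-algebra $A$ and $N\otimes_AA^{\perf}=0$, then $N=0$.
\end{fact}

\pf By localization and faithfully flat base change (\cite{G}, Chapter 0, (10.3.1)), we can assume that $A$ is complete local with perfect residue field. Its Frobenius is then finite. By noetherian induction we can assume that $N=IN$ for each non-zero ideal $I$. This settles the case when $A$ is not a domain. If $A$ is a domain, there exists an $A$-linear map $F_*A\to A$ which sends $1$ to an element $t\ne 0$. Hence $t$ annihilates the kernel of $N'\to F^*N'$ for each $A$-module $N'$. Each element of $N$ maps to $0$ in some $(F^k)^*N$, so Fact \ref{F1} applied to $\bigoplus_k(F^k)^*N$ gives $N=t^2N=0$.\endproof

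\noindent
{\bf Proof of Proposition \ref{P1}:} Suppose $\delta(Z)>c$. Let $X$ be a minimal closed subscheme of $Z$ with $i=\delta(X)>c$. It is integral by Lemma \ref{L4}. Replacing $A$ by a quotient, we can assume that $A$ is a domain and that $X\to\Spec A$ is dominant. By adjoining finitely many $p$-power roots of elements of $A$, we get a finite extension $A'$ of $A$ such that $X'=(X_{A'})_{\rm red}$ is smooth over $A'$ at its generic point. The morphism $X'\to X$ is a finite universal homeomorphism. Thus $X'$ has the same perfection as $X$, we have $\delta(X')=i$, and all closed subschemes of $X'$ other than $X'$ have $\delta\le c$. We can therefore assume that $X$ is generically smooth over $A$.

After replacing $L$ by a power, $X$ is closed in an open subscheme $P$ of a projective space over $A$, and $L=\OO(1)|_X$. Let $t$ be a homogeneous polynomial of positive degree such that $D_+(t)\subseteq P$ and $X\cap D_+(t)$ is non-empty and smooth over $A$. We choose $m_0\ge 1$ such that for $m\ge m_0$ we have $H^i(X^{\perf},L^m)=0$ and $H^j(X,L^m)=0$ for all $j>i$. For $m\ge m_0$ let
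$$N_m=H^i(X,L^m)\otimes_AA^{\perf}.$$
The Frobenius maps of the two factors define $F:N_m\to N_{pm}$. We claim that, after replacing $t$ by a power, $t$ annihilates the kernel of $F$ for all $m\ge m_0$.

Let $P'$ be the base change of $P$ by the Frobenius of $A$, let $\beta:P'\to P$ be the projection, and let $f:P\to P'$ be the relative Frobenius, which is finite. We complete the natural map $\iota$ to an exact triangle
$$\mathcal K\xrightarrow{\ \partial\ }\mathbf L\beta^*\OO_X\xrightarrow{\ \iota\ }f_*\OO_X\longrightarrow\mathcal K[1]$$
in $D^-_{\rm coh}(P')$. Over $\beta^{-1}(D_+(t))$, the map $\iota$ is the relative Frobenius of a smooth affine scheme. It is therefore a split injection there, and $\partial$ restricts to $0$. Let $P'$ be covered by $s$ affine opens, and let $\partial':\mathcal K\to\tau_{\ge -s}\mathbf L\beta^*\OO_X$ be induced by $\partial$. The target of $\partial'$ is bounded, so $\mathbf R\mathcal Hom$ from $\mathcal K$ to it is bounded below, has coherent cohomology, and commutes with restriction to opens. Hence $\partial'$ is annihilated by a power of $\beta^*t$. We can assume that it is annihilated by $\beta^*t$.

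Consider the cohomological functors
$$\Theta_m(\mathcal G)=H^i\bigl(\mathbf R\Gamma(P',\mathcal G(m))\otimes_A^{\mathbf L}A^{\perf}\bigr).$$
They do not distinguish between $\mathcal G$ and $\tau_{\ge -s}\mathcal G$. Thus $\beta^*t$ annihilates $\Ima\Theta_m(\partial)=\Ker\Theta_m(\iota)$. Let $m\ge m_0$. As $\mathbf R\Gamma(X,L^m)$ has no cohomology in degrees greater than $i$, and as $P$ is flat over $A$, we have
$$\Theta_m(\mathbf L\beta^*\OO_X)=N_m\otimes_{A^{\perf},F}A^{\perf},\qquad\Theta_m(f_*\OO_X)=N_{pm}.$$
The map $z\mapsto z\otimes 1$ identifies the group $N_m$ with the first of these. Under this identification $\Theta_m(\iota)$ is $F$ and multiplication by $\beta^*t$ is multiplication by $t$. This proves the claim.

Since $H^i(X^{\perf},L^m)=0$, each element of $N_m$ is annihilated by a power of $F$. Fact \ref{F1} gives $t^2N_m=0$ for $m\ge m_0$. On the other hand, the zero scheme of $t^2$ in $X$ has $\delta\le c<i$, so the map
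$$t^2:H^i(X,L^m)\to H^i(X,L^{m+2\deg t})$$
is surjective for $m\gg 0$. Therefore $N_m=0$ for $m\gg 0$. By Fact \ref{F2} we have $H^i(X,L^m)=0$ for $m\gg 0$, and Lemma \ref{L3} gives $\delta(X)<i$. This is a contradiction.\endproof

\section{Proof of Theorem \ref{T1}}\label{S3}

By Chow's lemma, Lemma \ref{L4}, and Subsection \ref{S22}, it suffices to prove that $\delta(T)=0$ when $S$ is reduced and projective over $A$, $\EE$ is normalized, and $T=T_{(1,0)}(\EE)$. In Subsection \ref{S31} we construct the slope $0$ projector $e$ over $T$ and show that its digits generate the functions on $T^{\perf}$. In Subsection \ref{S32} we construct global coordinates in which to expand $e$. In Subsections \ref{S33} and \ref{S34} we use the Frobenius invariance of $e$ to reduce the vanishing on $T^{\perf}$ to the vanishing on $S$.

\subsection{The slope zero projector}\label{S31}

In this subsection $S$ is an arbitrary scheme. Part (a) below is a variant of the splitting theorems of \cite{K}, Section 2.

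\begin{prop}\label{P2}
Let $\EE$ be normalized and let $T=T_{(1,0)}(\EE)$.

\smallskip
{\bf (a)} There exists a unique endomorphism $e$ of $\EE|_T$ whose fiber at each geometric point is the projector onto the slope $0$ part along the positive slope part. It commutes with $\phi$.

\smallskip
{\bf (b)} For each chart $\Spec R$, the scheme $T\cap\Spec R$ is affine. The ring of functions on its perfection is generated, as a perfect $R^{\perf}$-algebra, by the digits of the entries of the matrix of $e$.
\end{prop}

\pf Endomorphisms are determined by their fibers, as perfect rings are reduced. Thus we can assume that $S=\Spec R$ is a chart. We can also assume that $R$ is perfect, because the quasi-compact separated scheme $T$ is affine if $T^{\perf}$ is (\cite{St}, Tag 01Z6).

To a perfect $R$-algebra $R'$ we attach the set of matrices $e\in p^{-dh}M_h(W(R'))$ such that
$$e=e^2=\epsilon e\epsilon,\qquad\Tr(e)=1,\qquad e\Phi_1=\Phi_1\sigma(e).$$
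This functor is represented by a perfect affine scheme, whose ring is generated as a perfect $R$-algebra by the digits of the universal $e$. The image of the universal $e$ is an isocrystal of rank $1$. By Lemma \ref{L2} applied to its dual, the locus $H$ where its slope is at most $0$ is closed. With its reduced structure, $H$ is a perfect affine scheme.

By Lemma \ref{L1}, a geometric point $x$ of $S$ lifts to $H$ if and only if it lies in $T$, and then $e_x$ is its only lift. Thus we have an affine morphism $H\to T$ which is surjective and universally injective. A universal homeomorphism of perfect schemes is an isomorphism (\cite{BS}, Lemma 3.8), so it suffices to show that $H\to T$ is universally closed. We use the valuative criterion. Let $V$ be a valuation ring with algebraically closed field of fractions $K$ and maximal ideal $\mathfrak m$. We have to lift each morphism $\Spec V\to T$ to $H$.

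\smallskip
{\it The case when $V$ has rank $1$.} Let $|\cdot|$ be the absolute value of $K$. For $y=\sum_{l\ge 0}[y_l]p^l\in W(K)$ and $s\ge 1$, let $\|y\|_s=\max_{l<s}|y_l|$. For $t\in K^\times$, the inequality $\|y\|_s\le|t|$ means that $y\in[t]W(V)+p^sW(K)$. Therefore $\|\cdot\|_s$ is an ultrametric submultiplicative seminorm, and $\|\sigma(y)\|_s=\|y\|_s^q$. For matrices we take the maximum over the entries.

Let $e_K$ be the projector at the generic point. By Lemma \ref{L1} we can write $p^{dh}e_K=vw$, where $v$ is a column and $w$ is a row with entries in $W(K)$, $\phi(v)=v$, and some entry $v_i$ is a unit. It suffices to show that $v$ and $w$ have entries in $W(V)$. The iterates of $\phi$ tend to $0$ on $\Ker(e_K)$. Hence for each $s$ and all $k\gg 0$ we have
\begin{equation}\label{E1}
v\,\sigma^k(w)\equiv p^{dh}\Phi_k\pmod{p^s}.
\end{equation}
The right hand side has entries in $W(K)\cap B(V)=W(V)$. Thus $\|w\|_s^{q^k}\le\|v_i^{-1}\|_s$ for $k\gg 0$, so $\|w\|_s\le 1$. As $s$ is arbitrary, $w$ has entries in $W(V)$.

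If we had $\|w\|_s<1$ for $s=dh+1$, then (\ref{E1}) would give $\|p^{dh}\Phi_k\|_s<1$ for $k\gg 0$. The value of $\Phi_k$ at the closed point would be divisible by $p$, although the slope $0$ occurs there. Hence some entry of $w$ has the form $y+p^lu$, where $u\in W(V)^\times$ and $y=\sum_{j<l}[y_j]p^j$ with all $y_j\in\mathfrak m$. For each $s$ and $k\gg 0$ we have $\|v\sigma^k(y)\|_s\le 1$. From (\ref{E1}) we get $\|p^l\sigma^k(u)v\|_s\le 1$, and thus $\|p^lv\|_s\le 1$. So $v$ has entries in $W(V)$.

\smallskip
{\it The general case.} Let $\pi:\Spec C=H\times_T\Spec V\to\Spec V$; it is a bijection. We have to show that the homomorphism $C\to K$ given by $e_K$ takes values in $V$. If not, its kernel contains an element $tz-1$ with $t\in\mathfrak m$ and $z\in C$. Let $\Gamma\subseteq\Spec C$ be the zero set of $tz-1$. The constructible topologies are compact Hausdorff, so $\pi$ is a homeomorphism for them and $\pi(\Gamma)$ is constructible. This set contains the generic point and does not contain the closed point.

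It is therefore a finite union of non-empty sets of the form $\{f=0,\ g\ne 0\}$ with $0\ne g\in\mathfrak m$. Such a set has the largest element $\bigcap_kg^kV$, and the next prime of $V$ is $\sqrt{gV}$. So $\pi(\Gamma)$ has a largest element $\mathfrak q$, and there exists a prime $\mathfrak p\supsetneq\mathfrak q$ such that $(V/\mathfrak q)_{\mathfrak p}$ has rank $1$. By the previous case, $\pi^{-1}(\mathfrak p)$ is a specialization of $\pi^{-1}(\mathfrak q)$. As $\Gamma$ is closed, we get $\mathfrak p\in\pi(\Gamma)$, a contradiction.\endproof

Together with Subsection \ref{S22}, this shows that $T_{(a,b)}(\EE)$ is pure in $S$ for all $S$ and all $\EE$.

\subsection{Global sections of $\mathbb B$-modules}\label{S32}

From now on in this section, $S$ is reduced and projective over $A$. We choose an ample line bundle $L$ on $S$ and sections $x_0,\ldots,x_N$ of it whose non-vanishing loci $U_0,\ldots,U_N$ are charts and cover $S$. Let $[L]$ be the invertible $\mathbb W$-module whose transition functions are the Teichm\"uller lifts of those of $L$ (cf. \cite{T}). For a $\mathbb W$-module $\FF$ we write $\FF(m)=\FF\otimes[L]^m$. Each $x_i$ defines a section $[x_i]$ of $[L]$, and the digits of a section of $\mathbb B(1)$ are sections of $L$ over the perfection.

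The ringed spaces $(S,\mathbb W/p^s)$ are schemes. As $H^i(S^{\perf},L^m)=0$ for $i,m>0$, by induction on $s$ we get
\begin{equation}\label{E2}
H^i(S,(\mathbb W/p^s)(m))=0\quad\text{for } i,m>0.
\end{equation}

\begin{prop}\label{P3}
Let $\HH$ be a $\mathbb B$-module whose restriction to each $U_i$ is the image of an idempotent endomorphism $\epsilon_i$ of some $\mathbb B^h$. For $m\gg 0$ there exist finitely many global sections of $\HH(m)$ which, for each $i$, generate the $\mathbb B(U_i)$-module $\HH(m)(U_i)$.
\end{prop}

\pf As $\HH$ need not have a locally free lattice, we work up to bounded powers of $p$.

\smallskip
{\it Step 1: a lattice.} We call a $\mathbb W$-module quasi-coherent torsion if it is a filtered union of quasi-coherent $\mathbb W/p^s$-modules, for varying $s$. This class is stable under kernels, images, and direct images by open immersions. Let $\NN_i=\HH|_{U_i}\cap\mathbb W^h$. For $u\gg 0$, the sheaf $\HH|_{U_i}/\NN_i$ is the image of $\epsilon_i:(\mathbb B/p^u\mathbb W)^h\to(\mathbb B/\mathbb W)^h$, so it is quasi-coherent torsion.

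Let $\NN\subseteq\HH$ consist of the local sections whose restriction to each $U_j$ lies in $\NN_j$. The transition matrices have bounded denominators, so on $U_i$ we have $p^u\NN_i\subseteq\NN\subseteq\NN_i$ for $u\gg 0$. On $U_i$, the sheaf $\HH/\NN$ is the image of $\HH/p^u\NN_i$ in the sum of the direct images of the $\HH/\NN_j$'s from the $U_i\cap U_j$'s. Hence $\HH/\NN$ is quasi-coherent torsion, and its $p^s$-torsion $\NN/p^s$ is quasi-coherent. We have $\NN=\varprojlim_s\NN/p^s$: this holds for $\NN_i$, which is the kernel of an endomorphism of $\mathbb W^h$, and it passes to $\NN$ by the above inclusions. We fix $\gamma$ such that $p^\gamma\epsilon_i(\mathbb W^h)\subseteq\NN|_{U_i}$ for all $i$.

\smallskip
{\it Step 2: vanishing up to a bounded power of $p$.} Fix $s$. We call a quasi-coherent $\mathbb W/p^s$-module $\FF$ {\it $\gamma$-free} if on each $U_i$ its endomorphism $p^\gamma$ factors through a finite free $\mathbb W/p^s$-module. For instance, $\NN/p^s$ is $\gamma$-free. We claim that for such an $\FF$ and for $1\le j\le N+1$ we have
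$$p^{\gamma(N+1-j)}H^j(S,\FF(m))=0\quad\text{for } m\gg 0.$$
This is clear for $j=N+1$, and we use descending induction on $j$. A section of $\FF$ over $U_i$ extends to $S$ after multiplication by a power of $[x_i]$. Hence there exist a finite sum $\mathcal P$ of copies of some $(\mathbb W/p^s)(-k)$, a map $\pi:\mathcal P\to\FF$, and maps $\rho_i:\FF|_{U_i}\to\mathcal P|_{U_i}$ with $\pi\rho_i=p^\gamma$. The map $p^\gamma-\rho_i\pi$ sends the free module $\mathcal P|_{U_i}$ to $\Ker(\pi)$ and equals $p^\gamma$ on $\Ker(\pi)$. Thus $\Ker(\pi)$ is $\gamma$-free. By (\ref{E2}), for $m>k$ we have
$$H^j(S,\Ima(\pi)(m))\simeq H^{j+1}(S,\Ker(\pi)(m)).$$
As $p^\gamma:\FF\to\FF$ factors through $\Ima(\pi)$, the claim follows.

\smallskip
{\it Step 3: successive approximation.} Let $\gamma'=\gamma N$; it does not depend on $s$. We take $m$ so large that $p^{\gamma'}$ annihilates $H^1(S,\NN(m)/p^{\gamma'+1})$. Let $s\ge\gamma'$ and let $y$ be a global section of $\NN(m)/p^s$. The obstruction to lifting $y\bmod p^{s-\gamma'}$ to $\NN(m)/p^{s+1}$ is the image of the obstruction to lifting $y$ to $\NN(m)/p^{s+\gamma'+1}$, under the map induced on $H^1$ by
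$$p^s\NN(m)/p^{s+\gamma'+1}\NN(m)\longrightarrow p^{s-\gamma'}\NN(m)/p^{s+1}\NN(m).$$
This map of sheaves is multiplication by $p^{\gamma'}$ on $\NN(m)/p^{\gamma'+1}$, so the first obstruction vanishes. By iterating and passing to the limit, we get a global section of $\NN(m)$ congruent to $y$ modulo $p^{s-\gamma'}$.

We now take $s=\gamma'+\gamma+1$. For $m\gg 0$, the columns of $[x_i]^mp^\gamma\epsilon_i$ extend modulo $p^s$ to global sections of $\NN(m)/p^s$. Thus they are congruent modulo $p^{\gamma+1}\NN(m)$ to global sections of $\NN(m)$. The $\mathbb W(U_i)$-module $M_i$ generated by these columns contains $p^\gamma\NN(m)(U_i)$, so the congruences hold modulo $pM_i$. By Nakayama's lemma the global sections generate $M_i$, and $M_i[1/p]=\HH(m)(U_i)$.\endproof

\subsection{The digits of the projector}\label{S33}

Let $\EE$ be normalized, let $j:T=T_{(1,0)}(\EE)\to S$ be the inclusion, and let $\mathcal A=j_*\OO_{T^{\perf}}$, viewed as a quasi-coherent $\OO_S$-algebra. We apply Proposition \ref{P3} to the dual of $\mathcal End(\EE)$, and we replace $L$ and the $x_i$'s by their $m$-th powers. We get finitely many $\mathbb B$-linear maps
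$$\lambda_\alpha:\mathcal End(\EE)\to\mathbb B(1)$$
such that over each $U_i$ the $[x_i]^{-1}\lambda_\alpha$'s generate the module of linear forms on $\mathcal End(\EE)$. For the projector $e$ of Proposition \ref{P2} we write
$$\lambda_\alpha(e)=\sum_l[f_{\alpha,l}]p^l,\qquad f_{\alpha,l}\in H^0(S,\mathcal A\otimes L).$$
Let $\JJ\subseteq\mathcal A\otimes L$ be the $\OO_S$-submodule generated by the $x_i$'s and the $f_{\alpha,l}$'s. Let $\JJ^k\subseteq\mathcal A\otimes L^k$ be generated by the products of $k$ sections of $\JJ$.

\begin{lemma}\label{L5}
Let $g$ be a section of $\mathcal A\otimes L$ over an intersection $U_{i_0}\cap\cdots\cap U_{i_k}$. Then $g^Q$ is a section of $\JJ^Q$ for all $Q\gg 0$.
\end{lemma}

\pf The intersection is a principal open subset of $U_{i_0}$, so it suffices to treat sections over one chart $U_i=\Spec R$. We trivialize $L$ by $x_i$. Let $C=\mathcal A(U_i)$ and let $J=\JJ(U_i)\subseteq C$; we have $1\in J$. Let $G$ be the smallest perfect subring of $C[\tau^{1/p^\infty}]$ which contains $J\tau$ and the image of $R$. It is graded by the non-negative $u\in\mathbb Z[1/p]$:
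$$G=\bigoplus_uG_u\tau^u,\qquad G_u=\{g\in C:\ g^Q\in J^{uQ}\text{ for } Q\gg 0\}.$$
The $G_u$'s increase with $u$. We have to show that $G_1=C$.

An element $y\in B(C)$ has all its digits in $G_1$ if and only if $[\tau]y\in B(G)$. Such elements therefore form a $B(R^{\perf})$-submodule of $B(C)$. This submodule contains the $\lambda_\alpha(e)$'s. Hence:
\begin{equation}\label{E3}
\text{the digits of }\lambda(e)\text{ lie in }G_1\text{, for each linear form }\lambda\text{ on }\mathcal End(\EE)|_{U_i}.
\end{equation}

Conjugation by $\phi$ is a $\sigma$-linear bijection $\varphi$ of $\mathcal End(\EE)$, and it fixes $e$. Thus $\sigma\circ\lambda_\alpha\circ\varphi^{-1}$ is a linear form, defined over all of $U_i$, whose value at $e$ is $\sigma(\lambda_\alpha(e))$. By (\ref{E3}) we get $f_{\alpha,l}^q\in G_1$, i.e., $f_{\alpha,l}\in G_{1/q}$. So $J\subseteq G_{1/q}$, which implies that $G_u\subseteq G_{u/q}$ for all $u$. Therefore all $G_u$ with $u>0$ are equal, and $G_1$ is a perfect $R^{\perf}$-subalgebra of $C$. By (\ref{E3}) it contains the digits of the entries of $e$. Proposition \ref{P2} (b) gives $G_1=C$.\endproof

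\subsection{End of the proof}\label{S34}

We show that
\begin{equation}\label{E4}
H^i(T^{\perf},L^m)=0\quad\text{for } i>0\text{ and } m\ge 2.
\end{equation}
The schemes $T\cap U_0,\ldots,T\cap U_N$ are affine, so a class is represented by a \v Cech $i$-cocycle $z$ for the cover $U_0,\ldots,U_N$ with values in $\mathcal A\otimes L^m$. We apply Lemma \ref{L5} to the finitely many components of $z$. We get a submodule $\JJ_0\subseteq\JJ$, generated by finitely many global sections, such that the cocycle $z^Q$ takes values in $\JJ_0^Q\otimes L^{(m-1)Q}$ for one $Q$, and hence for all larger $Q$.

The algebra $\bigoplus_k\JJ_0^k$ is a quotient of a polynomial algebra over $\OO_S$ in finitely many variables. As $\delta(S)=0$, Lemma \ref{L3} (a) gives an $m_1$ such that
$$H^i(S,\JJ_0^k\otimes L^{m'})=0\quad\text{for all } k\ge 0\text{ and all } m'\ge m_1.$$
Thus $z^Q$ is a coboundary for $Q\gg 0$. As $\mathcal A$ is perfect, we can extract $Q$-th roots, and $z$ is a coboundary. This proves (\ref{E4}).

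An integral closed subscheme $X$ of $T$ is the locus $T_{(1,0)}$ of the restriction of $\EE$ to the closure of $X$ in $S$. So (\ref{E4}) holds for $X$ as well, for a suitable ample line bundle. Proposition \ref{P1} gives $\delta(T)=0$, and Theorem \ref{T1} is proved.\endproof

\section{Applications of Theorem \ref{T1}}\label{S4}

We prove Corollary \ref{C1}, Corollary \ref{C2}, and Theorem \ref{T2} in this order, and then we give the examples announced in the introduction. Note that Theorem \ref{T1} applies to each crystalline stratum of a proper $A$-scheme.

\subsection{Proof of Corollary \ref{C1}}\label{S41}

For (a), let $Y'=\Spec A'$ be an affine open subscheme of $Y$, and let $T'$ and $Z'$ be its inverse images in $T$ and $Z$. As $Y$ is separated, $T'\to T\times_AY'$ is a closed immersion. Hence $T'$ is a crystalline stratum of the proper $A'$-scheme $S\times_AY'$. The morphism $T'\to Z'$ is proper and surjective, and $Z'$ is quasi-affine and of finite type over $A'$. By Theorem \ref{T1} we have $\delta(Z')=0$, so $Z'$ is affine.

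For (b), we can assume that $Y=\Spec A$. Then (a) applies to $T\to Z\to Y$.\endproof

\subsection{Proof of Corollary \ref{C2}}\label{S42}

\begin{lemma}\label{L6}
Let $Z$ be a noetherian scheme with an ample line bundle $L$, and let $j:Z_0\to Z$ be an open immersion with $\delta(Z_0)=0$. Then $j$ is affine. After replacing $L$ by a power, $j_*\OO_{Z_0}\otimes L^m$ is globally generated for all $m\ge 1$.
\end{lemma}

\pf We can assume that $L$ has sections $x_0,\ldots,x_N$ whose non-vanishing loci $Z_{x_k}$ are affine and cover $Z$. For $\FF$ coherent on $Z_0$ and $i>0$ we have $H^i(Z_0\cap Z_{x_k},\FF)=\varinjlim_mH^i(Z_0,\FF\otimes L^m)=0$. So $Z_0\cap Z_{x_k}$ is affine. The vanishing of $H^1$ for the twists of the kernel of $\OO^{N+1}\to L$ gives an $m_0\ge 1$ such that
$$H^0(Z_0,L^{m+1})=\sum_kx_kH^0(Z_0,L^m)\quad\text{for } m\ge m_0.$$
Each section of $j_*\OO_{Z_0}$ over $Z_{x_k}$ has the form $y/x_k^m$ with $m\ge m_0$ and $y\in H^0(Z_0,L^m)$. Therefore $j_*\OO_{Z_0}\otimes L^{m_0}$ is globally generated, and we replace $L$ by $L^{m_0}$.\endproof

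In Corollary \ref{C2}, the set $T$ is locally closed and dense, hence open. It suffices to show that it meets each fiber in a closed subset. Indeed, $T$ is then the inverse image of the open set $g(T)$, and Corollary \ref{C1} (b) applies.

By base change we can assume that $Y$ is the spectrum of a discrete valuation ring $V$ with uniformizer $\varpi$. Replacing $S$ by the closure of the generic fiber of a Chow cover, we can assume that $S$ is projective and flat over $V$; the connectedness of the fibers is no longer needed. We view $T$ as an open subscheme of $S$. Let $j:T_0\to S_0$ be the inclusion of the special fibers and let $L$ be ample on $S$. Theorem \ref{T1} gives $\delta(T)=\delta(T_0)=0$. Hence for $m\gg 0$ we have
$$H^0(T_0,L^m)=H^0(T,L^m)/\varpi H^0(T,L^m).$$
The $V$-module $H^0(T,L^m)$ is torsion free, and it has finite rank because the generic fiber of $T$ is proper. So $H^0(T_0,L^m)$ has finite dimension. By Lemma \ref{L6}, the morphism $j$ is affine and $j_*\OO_{T_0}$ is coherent. Thus $j$ is finite, and $T_0$ is closed in $S_0$.\endproof

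\subsection{Proof of Theorem \ref{T2}}\label{S43}

\begin{lemma}\label{L7}
Let $Z$ be quasi-projective over a noetherian $\mathbb F_p$-algebra. Let $Z_1$ be a closed subscheme with open complement $Z_0$. If $\delta(Z_0)=0$ and $\delta(Z_1)\le c$, then $\delta(Z)\le c+1$.
\end{lemma}

\pf The hypotheses pass to closed subschemes of $Z$. By Proposition \ref{P1}, it suffices to show that if $Z$ is integral, then for some ample $L$, for $i>c+1$, and for $m\ge 2$, each $z\in H^i(Z,L^m)$ maps to $0$ in $H^i(Z,L^{mQ})$ for $Q\gg 0$. This is clear if $Z_0$ is empty. Otherwise $\OO_Z\subseteq\mathcal B=j_*\OO_{Z_0}$, where $j:Z_0\to Z$ is the inclusion.

By Lemma \ref{L6} we can choose $L$ such that $L$ and $\mathcal B\otimes L$ are globally generated and $H^i(Z,\mathcal B\otimes L^m)=H^i(Z_0,L^m)=0$ for all $m\ge 1$. Then $z$ maps to $0$ in $H^i(Z,\mathcal I\otimes L^m)$ for some coherent sheaf $\mathcal I$ such that $\OO_Z\subseteq\mathcal I\subseteq\mathcal B$ and $\mathcal I\otimes L$ is generated by finitely many global sections. Hence $z^Q$ maps to $0$ in $H^i(Z,\mathcal I^Q\otimes L^{mQ})$. So it comes from
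\begin{equation}\label{E5}
H^{i-1}\bigl(Z,(\mathcal I^Q/\OO_Z)\otimes L^{mQ}\bigr).
\end{equation}

Let $\mathcal M_k=(\mathcal I^k/\mathcal I^{k-1})\otimes L^k$. The generators of $\mathcal I\otimes L$ make $\mathcal M=\bigoplus_{k\ge 1}\mathcal M_k$ a module over a polynomial algebra over $\OO_Z$, generated by the coherent sheaf $\mathcal M_1$. Thus $\mathcal M$ lives on the closed subscheme defined by the annihilator of $\mathcal I/\OO_Z$. This subscheme is supported in $Z_1$, so it has $\delta\le c<i-1$. By Lemma \ref{L3} (a) there exists $m_1$ such that $H^{i-1}(Z,\mathcal M_k\otimes L^{m'})=0$ for all $k\ge 1$ and all $m'\ge m_1$. The sheaf in (\ref{E5}) has a filtration with quotients $\mathcal M_k\otimes L^{mQ-k}$ for $1\le k\le Q$, and $mQ-k\ge Q$. Therefore (\ref{E5}) is $0$ for $Q\ge m_1$.\endproof

To prove Theorem \ref{T2}, by Chow's lemma and Lemma \ref{L4} we can assume that $S$ is projective and $Z=U$. It suffices to find closed subsets
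$$U=U^0\supseteq U^1\supseteq\cdots\supseteq U^{c+1}=\emptyset$$
such that each $U^k-U^{k+1}$ is, as a scheme, a finite disjoint union of crystalline strata. Indeed, Theorem \ref{T1} and Lemma \ref{L7} then give $\delta(U^k)\le c-k$ for $k=c,\ldots,0$.

In case (i), let $U^k$ be the union of the $S_{\nu_k}$'s over all chains $\nu_0<\cdots<\nu_k$ of polygons which occur in $U$. As the sets $S_{\ge\nu}$ are closed, $U^k$ is closed in $U$. The polygons which occur in $U^k-U^{k+1}$ are pairwise incomparable, so each of the corresponding finitely many strata is open and closed in $U^k-U^{k+1}$.

In case (ii), let $U^k\subseteq U$ be the closed subset where the $p$-rank is at most $\rho+c-k$. The locus where the $p$-rank equals $l$ is $T_{(l+1,0)}(\EE\oplus(\mathbb B,\sigma))$, so it is a crystalline stratum.\endproof

\subsection{Complements}\label{S44}

\begin{prop}\label{P4}
There exist a smooth projective connected surface $S$ over $\overline{\mathbb F}_p$ and a $p$-divisible group over $S$, of height $2$ and dimension $1$, whose ordinary locus $T=T_{(1,0)}$ is non-empty, contains no complete curve, and has only constant regular functions. In particular, $T$ is not proper over any affine scheme.
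\end{prop}

\pf Let $E$ be a totally real cubic field in which $p$ splits as $\mathfrak p_1\mathfrak p_2\mathfrak p_3$. We consider a connected Hilbert modular threefold for $E$ over $\overline{\mathbb F}_p$, with a fine level structure prime to $p$. It is smooth, its ordinary locus is dense, the determinant of its Hodge bundle is ample, and it is the complement of finitely many points in a projective variety (see \cite{R}, \cite{C}, and \cite{GO}). A general hyperplane section $S$ is a smooth projective connected surface which meets the ordinary locus.

Let $\mathcal X$ be the universal abelian scheme over $S$. We have $\mathcal X[p^\infty]=D_1\times D_2\times D_3$, where $D_j=\mathcal X[\mathfrak p_j^\infty]$ has height $2$ and dimension $1$. If $\omega_j$ is the Hodge line bundle of $D_j$, then $\omega_1\otimes\omega_2\otimes\omega_3$ is ample. Let $T$ be the ordinary locus of $D_1$.

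The Hasse invariant of $D_j$ is a section of $\omega_j^{p-1}$ which vanishes exactly where $D_j$ is supersingular. Over a smooth curve on which $D_j$ is everywhere supersingular, the Frobenius and the Verschiebung give an isomorphism $\omega_j^{p^2}\simeq\omega_j$. Hence for each integral closed curve $C\subseteq S$ we have $\omega_j\cdot C\ge 0$, with equality if and only if the Newton polygon of $D_j$ is constant on $C$.

Suppose that $C\subseteq T$. Let $x$ and $y$ be closed points of the normalization $C'$ of $C$, and choose a finite field $\mathbb F_Q$ over which all these data are defined. The \'etale quotient of $D_1$ gives a character $\chi:\pi_1(C'_{\mathbb F_Q})\to\mathbb Z_p^\times$. As $C'$ is proper, class field theory shows that $\chi$ has finite image on the geometric fundamental group. After enlarging $\mathbb F_Q$, it thus takes the same value $u$ on the Frobenius elements of $x$ and $y$. If $\pi_x$ is the Frobenius endomorphism of $\mathcal X_x$, then $a_x=\pi_x+Q/\pi_x$ is an integer of $E$, whose image in $E_{\mathfrak p_1}=\mathbb Q_p$ is $u+Q/u$. The same holds for $y$, so $a_x=a_y$. Now $D_j$ is ordinary at $x$ if and only if $a_x\notin\mathfrak p_j$. Hence all three Newton polygons are constant on $C$, and $\omega_1\otimes\omega_2\otimes\omega_3$ has degree $0$ on $C$. This is a contradiction, so $T$ contains no complete curve.

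It follows that $\omega_1\cdot C>0$ if $C$ meets $T$, and that $\omega_1\cdot C=0$ otherwise. Let $f$ be a non-constant regular function on $T$; we can assume that it has a zero in $T$. Its divisor on $S$ has components which meet $T$, and all of these have positive coefficients. So $\omega_1\cdot\operatorname{div}(f)>0$, which is impossible.\endproof

\begin{remark}\label{R1}
{\rm The bound of Theorem \ref{T2} is attained. Consider the universal deformation over $S=\Spec\overline{\mathbb F}_p[[t_1,\ldots,t_{c+1}]]$ of a connected $p$-divisible group of dimension $1$ and height $c+2$. The punctured spectrum $U$ is the union of $c+1$ Newton polygon strata, whose $p$-ranks are $1,\ldots,c+1$. The line bundle $\OO_U$ is ample and $H^c(U,\OO_U)\ne 0$.}
\end{remark}

\begin{remark}\label{R2}
{\rm Over an affine base, purity is the only restriction on $T$. Let $R$ be reduced and noetherian, let $U$ be an affine open subscheme of $\Spec R$, and let $I=(f_1,\ldots,f_h)$ define its complement. We have $\sum_jf_jg_j=1$ with $g_j\in\OO(U)$. For $q=p^n\gg 0$, each $g_if_j^q$ is the restriction of some $m_{ij}\in I$. The semilinear map $(m_{ij})\sigma$ is zero at the points outside $U$. At the points of $U$ it has rank $1$ and fixes the non-zero vector $(g_i)$. Therefore $U=T_{(1,0)}(\EE)$ for $\EE=\mathbb B^{2h}$ and
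$$\phi=\begin{pmatrix}([m_{ij}])&p\cdot 1_h\\ 1_h&0\end{pmatrix}\sigma.$$}
\end{remark}

\begin{remark}\label{R3}
{\rm The $p$-rank strata of a Frobenius-linear endomorphism of a vector bundle are pure (see \cite{LV}, Theorem 2 and Subsection 4.3), but Theorem \ref{T1} fails for them. Let $S$ be the blow up of the affine plane at the origin, with exceptional curve $C$, and consider the $p$-th power map of $\OO_S(-C)$. Its stratum of $p$-rank $1$ is $S-C$, which is quasi-affine and not affine. By Corollary \ref{C1}, $S-C$ is not a break point locus of any isocrystal over $S$. Thus Theorem \ref{T1} is not a formal consequence of purity. The additional input is the invertibility of $\phi$, which is used in Lemma \ref{L5}.}
\end{remark}

\end{document}
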